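# A Bochner proof of the smooth rigidity of almost-Einstein manifolds with nonnegative isotropic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Seshadri's theorem that a simply connected almost-Einstein manifold with nonnegative isotropic curvature is diffeomorphic to a symmetric space. It rests on two Bochner formulas and a count of geodesics. It uses no holonomy classification, minimal spheres, collapsing theory or surgery. Brendle's theorem on the Einstein case is not assumed; it follows in a few lines.

## 1. Introduction

Manifolds are connected and have no boundary. We write $R$ for the curvature tensor, $s$ for the scalar curvature, and $\sigma_{ij}=R_{ijij}$ for sectional curvatures in an orthonormal frame. Nonnegative isotropic curvature (NIC) means that
$$\sigma_{13}+\sigma_{14}+\sigma_{23}+\sigma_{24}\ \ge\ 2|R_{1234}| \tag{1}$$
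for every orthonormal four-frame. The absolute value comes from replacing $e_4$ by $-e_4$.

**Theorem** (Seshadri [S1]). *Given $n\ge4$ and $0<\ell\le L$, there is $\varepsilon=\varepsilon(\ell,L,n)>0$ with the following property. If $(M^n,g)$ is compact, simply connected and NIC, and*
$$\ell\le s\le L,\qquad \left|\operatorname{Ric}-\tfrac sn g\right|\le\varepsilon,$$
*then $M$ is diffeomorphic to a symmetric space of compact type.*

### Known proofs

Seshadri argues by compactness and induction on the dimension. He uses four substantial inputs:

- Brendle's theorem [B1] that compact Einstein NIC manifolds are locally symmetric. Its proof uses Berger's holonomy classification and a degenerate strong maximum principle, and treats the Kähler and quaternionic-Kähler cases separately.
- The structure theory of NIC manifolds [MW, S2, B1], to reduce to positive isotropic curvature.
- The Micallef–Moore theorem [MM], proved with minimal spheres, to obtain $\pi_2=0$.
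- The Petrunin–Tuschmann injectivity radius estimate [PT], proved with collapsing theory.

A second route is now available. Brendle and Tsiamis [BT], following work of Hamilton, Chen–Zhu, Brendle, Z. Chen, Cho and Chow–Wang, show in all dimensions that compact simply connected manifolds with positive isotropic curvature are diffeomorphic to spheres. Combined with the structure theory, this gives the conclusion even without pinching, but it requires Ricci flow with surgery.

### What is new

Our contribution is a proof that uses none of these results. It has three ingredients, which to my knowledge are new in this form.

1. Every algebraic curvature tensor with NIC and $\operatorname{Ric}=\lambda g$, $\lambda>0$, satisfies $\langle Q(R),R\rangle\le2\lambda|R|^2$, where $Q$ is Hamilton's quadratic term (§2). Tachibana's Bochner argument [T] then shows directly that the curvature is almost parallel (§3).
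2. Harmonic two-forms are then parallel, also in odd dimensions (§4). So each de Rham factor is Kähler or has $b_2=0$. A Chern number bounds the volume of a Kähler factor from below.
3. When $b_2=0$, a lower volume bound follows by counting geodesics of index 0 and 1 (§5).

The conclusion of §5 is a special case of [PT]. A reader willing to quote that theorem, as [S1] does, can skip §5.

### Standard tools

Besides the classical theorems of Myers, Bishop–Gromov, Hodge and de Rham, we use the following textbook facts. For (F1)–(F3) see [H, BW, B2]. On algebraic curvature tensors, with repeated indices summed, put
$$Q(R)_{ijkl}=R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}.$$

**(F1)** $Q(R)$ is an algebraic curvature tensor with Ricci tensor $2R_{ipjq}\operatorname{Ric}_{pq}$. The gradient of the cubic $\langle Q(R),R\rangle$ is $3Q(R)$. On any Riemannian manifold,
$$(\Delta R+Q(R))_{ijkl}=\operatorname{Ric}_{ip}R_{pjkl}+\operatorname{Ric}_{jp}R_{ipkl}+(\text{terms linear in }\nabla^2\operatorname{Ric}). \tag{2}$$

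**(F2)** The ODE $R'=Q(R)$ preserves NIC [BS, N]. A half-page proof is in [W, §1].

**(F3)** If a compact manifold has $|R|\le\Lambda$, its Ricci flow exists up to a time $\tau(n,\Lambda)>0$ with $|R|\le2\Lambda$. At time $\tau$ it satisfies $|\nabla^kR|\le C_k(n,\Lambda)$ for all $k$. In an evolving orthonormal frame, $\partial_tR=\Delta R+Q(R)$. The flow preserves lower bounds on $s$ and, by (F2), NIC.

**(F4)** (Cartan; see [He, Chs. IV–V].) Let $S$ be an algebraic curvature tensor on $\mathbb R^d$ with $\operatorname{Ric}=\lambda g$, $\lambda>0$. Put $\mathfrak k=\{A\in\mathfrak{so}(d):A\cdot S=0\}$, and suppose $S(x,y)\in\mathfrak k$ for all $x,y$. Then $S$ has nonnegative sectional curvature. Moreover, the brackets
$$[A,B]=AB-BA,\qquad [A,x]=Ax,\qquad [x,y]=-S(x,y)$$
make $\mathfrak g=\mathfrak k\oplus\mathbb R^d$ a Lie algebra with negative definite Killing form.

**(F5)** [M, Thm. 17.3] In a complete manifold, let $q$ be a regular value of $\exp_p$. The space of paths from $p$ to $q$ is homotopy equivalent to a CW complex with one $k$-cell for each geodesic of index $k$ from $p$ to $q$.

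**(F6)** (Cheeger–Gromov.) Suppose a sequence of compact $n$-manifolds has uniform bounds on the diameter and on each $|\nabla^kR|$, $k\ge0$, and a positive lower bound on the volume. Then a subsequence, pulled back by diffeomorphisms to one manifold, converges smoothly.

## 2. A pointwise inequality

**Lemma 1.** *Let $R$ be an algebraic curvature tensor with NIC on $\mathbb R^n$, $n\ge4$.*

*(a) $|R|\le C(n)\,|\operatorname{Ric}|$.*

*(b) If $\operatorname{Ric}=\lambda g$ with $\lambda>0$, then $\langle Q(R),R\rangle\le2\lambda|R|^2$.*

*Proof.* (a) By (1), $\sigma_{1j}+\sigma_{2j}+\sigma_{1k}+\sigma_{2k}\ge0$ for $3\le j<k\le n$. Summing gives $\operatorname{Ric}_{11}+\operatorname{Ric}_{22}-2\sigma_{12}\ge0$. So every sectional curvature is at most $|\operatorname{Ric}|$. Then
$$\sigma_{12}=\operatorname{Ric}_{11}-\sum_{j\ge3}\sigma_{1j}\ge-(n-1)|\operatorname{Ric}|.$$
A two-sided bound on sectional curvature bounds $R$.

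(b) Solve $R'=Q(R)$ starting at the given tensor. Put $\lambda(t)=\lambda/(1-2\lambda t)$ for $0\le t<1/(2\lambda)$. By (F1), $D=\operatorname{Ric}-\lambda(t)g$ satisfies the linear equation
$$D'_{ij}=2R_{ipjq}D_{pq}+2\lambda(t)D_{ij},$$
so $D\equiv0$. By (F2) and (a), $0<|R(t)|\le C\lambda(t)$. Hence the solution exists on all of $[0,1/(2\lambda))$.

Let $u=1/|R|$. By (F1), $\langle Q(R),R\rangle'=3|Q(R)|^2$. Therefore
$$u'=-\frac{\langle Q(R),R\rangle}{|R|^3},\qquad u''=3\,\frac{\langle Q(R),R\rangle^2-|Q(R)|^2|R|^2}{|R|^5}\le0.$$
So $u$ is concave, and $0<u(t)\le u(0)+tu'(0)$. Letting $t\to1/(2\lambda)$ gives $-u'(0)\le2\lambda u(0)$, which is the claim. ∎

Brendle's theorem follows at once. On a compact NIC manifold with $\operatorname{Ric}=\lambda g$ and $\lambda>0$, equation (2) gives
$$\tfrac12\Delta|R|^2=|\nabla R|^2+2\lambda|R|^2-\langle Q(R),R\rangle\ge|\nabla R|^2,$$
and integration yields $\nabla R=0$. Since (1) forces $s\ge0$, the only other case is $\lambda=0$, which is flat by (a).

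For a bound like (a), see [MW, Prop. 2.5] and [S1]. Hamilton's ODE on Einstein tensors is used for a different purpose in [RS].

## 3. The curvature is almost parallel

We consider sequences of compact manifolds of one dimension, indexed by $\nu$. We often omit the index and discard finitely many terms.

A sequence of tensor fields is *negligible* if it and each of its covariant derivatives tend to $0$ uniformly. Taylor's formula along geodesics gives, for unit vectors $v$ and all $h>0$,
$$|\nabla_vU|\le\tfrac2h\sup|U|+\tfrac h2\sup|\nabla^2U|.$$
Iterating this, we obtain:

> $(*)$ If $U\to0$ uniformly and each $\nabla^kU$ is uniformly bounded, then $U$ is negligible.

A sequence of manifolds is *almost symmetric* if $|R|$ is uniformly bounded and both $\nabla R$ and $\operatorname{Ric}-\lambda g$ are negligible, for some constant $\lambda>0$. The diameters are then bounded, by Myers' theorem.

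A *limit tensor* of a sequence is a subsequential limit of its curvature tensors, each read in some orthonormal frame at some point. The Ricci identity says $R(x,y)\cdot R=\nabla^2_{x,y}R-\nabla^2_{y,x}R$. Hence (F4) applies to every limit tensor of an almost symmetric sequence.

**Lemma 2.** *Let $M_\nu^n$ be compact NIC manifolds with $\ell\le s\le L$ on which $E=\operatorname{Ric}-\frac sng$ tends to $0$ uniformly. After passing to a subsequence, the $M_\nu$ carry NIC metrics that form an almost symmetric sequence.*

*Proof.* We first smooth the metrics by Ricci flow, as in [PTa]. By Lemma 1(a), $|R|$ is uniformly bounded, so (F3) applies with a fixed $\tau$. Along the flow,
$$(\partial_t-\Delta)\operatorname{Ric}_{ij}=2R_{ipjq}E_{pq}+\tfrac{2s}nE_{ij}+\tfrac{2s^2}{n^2}g_{ij}.$$
Taking the trace-free part gives $(\partial_t-\Delta)|E|^2\le C|E|^2$. By the maximum principle, $E\to0$ uniformly at time $\tau$ as well.

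From now on we use the metrics at time $\tau$. They are NIC and satisfy $s\ge\ell$ and $|\nabla^kR|\le C_k$. By $(*)$, $E$ is negligible. So is $ds$, because $\operatorname{div}E=(\frac12-\frac1n)\,ds$. The diameters are bounded by Myers' theorem. Thus, along a subsequence, $s$ tends uniformly to a constant $n\lambda\ge\ell$, and $\operatorname{Ric}-\lambda g$ is negligible.

Lemma 1(b) applies to every limit tensor. Hence $\langle Q(R),R\rangle\le2\lambda|R|^2+o(1)$ uniformly. By (2), $\Delta R=2\lambda R-Q(R)+o(1)$, and so
$$\tfrac12\Delta|R|^2\ge|\nabla R|^2-o(1).$$
Therefore the mean value of $|\nabla R|^2$ tends to $0$.

If $|\nabla R|\ge\delta>0$ at some point, then $|\nabla R|\ge\delta/2$ on a ball of radius $\delta/(2C_2)$. By Bishop–Gromov, this ball contains a fraction of the total volume that is bounded below independently of $\nu$. So $\nabla R\to0$ uniformly, and $\nabla R$ is negligible by $(*)$. ∎

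It remains to bound the volume from below.

## 4. Harmonic two-forms

In even dimensions the next lemma needs only NIC and is due to Micallef–Wang [MW] and Seaman [Se].

**Lemma 3.** *Let $M^n$ be compact and NIC, with sectional curvature at least $-\delta$ and $\operatorname{Ric}\ge n^2\delta g$, where $\delta\ge0$. Then every harmonic two-form $\omega$ is parallel.*

*Proof.* The Weitzenböck formula gives $\int(|\nabla\omega|^2+2\mathcal W)=0$, where
$$\mathcal W=\operatorname{Ric}_{ij}\omega_{ik}\omega_{jk}-\tfrac12R_{ijkl}\omega_{ij}\omega_{kl}.$$
We show that $\mathcal W\ge0$. At a point, choose an orthonormal frame in which $\omega=\sum_{a=1}^m x_a\,e^{2a-1}\wedge e^{2a}$, with $m=\lfloor n/2\rfloor$ and $x_a\ge0$.

For $a\ne b$, let $A_{ab}$ be the sum of the four $\sigma_{ij}$ with $i\in\{2a-1,2a\}$ and $j\in\{2b-1,2b\}$. Put $k_a=\sigma_{2a-1,n}+\sigma_{2a,n}$ if $n$ is odd, and $k_a=0$ if $n$ is even. By (1), $A_{ab}\ge0$ and
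$$\begin{aligned}\mathcal W&=\sum_{a<b}\Big(A_{ab}(x_a^2+x_b^2)-4R_{2a-1,2a,2b-1,2b}\,x_ax_b\Big)+\sum_ak_ax_a^2\\&\ge\sum_{a<b}A_{ab}(x_a-x_b)^2+\sum_ak_ax_a^2.\end{aligned}$$
This settles even $n$.

For odd $n$ we have $\sum_ak_a=\operatorname{Ric}_{nn}\ge4m^2\delta$. Fix $b$ with $k_b\ge4m\delta$. Dropping the pairs that do not contain $b$ gives
$$\mathcal W\ge4m\delta x_b^2+\sum_{a\ne b}\Big(A_{ab}(x_a-x_b)^2+k_ax_a^2\Big).$$
Adding (1) for the two frames $(e_{2a-1},e_{2a},e_j,e_n)$ with $j=2b-1,2b$ gives $A_{ab}+2k_a\ge0$. A summand with $k_a\ge0$ is nonnegative. Otherwise $-2\delta\le k_a<0$, and the summand is at least
$$|k_a|\big(2(x_a-x_b)^2-x_a^2\big)=|k_a|\big((x_a-2x_b)^2-2x_b^2\big)\ge-4\delta x_b^2.$$
Hence $\mathcal W\ge0$. ∎

## 5. The volume when $b_2=0$

Following an idea of Min-Oo and Ruh [MR], we pass to a bundle of frames that looks locally like a compact Lie group. We then use Bott's observation that geodesics in such a group have even index [M, §21]. The use of Morse theory to exclude collapse goes back to Klingenberg, and the integration of geodesic counts to Berger and Bott.

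**Lemma 4.** *Let $N_\nu^d$ be an almost symmetric sequence of simply connected manifolds with $b_2=0$. Along a subsequence, $\operatorname{vol}N_\nu$ is bounded away from $0$.*

*Proof.* Pass to a subsequence realizing a limit tensor $S$. Let $\mathfrak g=\mathfrak k\oplus\mathbb R^d$ be as in (F4), with minus the Killing form as inner product. Let $K$ be the identity component of the stabilizer of $S$ in $O(d)$.

**Step 1: a bundle modelled on $\mathfrak g$.** Regard tensors on $N$ as equivariant functions on the orthonormal frame bundle. That bundle has the standard vertical fields $V_A$, $A\in\mathfrak{so}(d)$, and horizontal fields $H_x$, $x\in\mathbb R^d$. They act on tensors by $V_AU=-A\cdot U$ and $H_xU=\nabla_xU$, and they satisfy
$$[V_A,V_B]=V_{[A,B]},\qquad[V_A,H_x]=H_{Ax},\qquad[H_x,H_y]=-V_{R(x,y)}. \tag{3}$$

Since $\nabla R\to0$ and the diameters are bounded, all values of $R$ lie within $o(1)$ of the orbit $O(d)\cdot S$. Nearest-point projection onto this orbit is smooth and equivariant near the orbit. Composing it with $R$ gives a tensor $T$. By the chain rule, $\nabla T$ and $R-T$ are negligible.

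Let $P$ be a component of the set of frames at which $T=S$. As $N$ is simply connected, $P$ is a principal $K$-bundle over $N$.

Since $T$ takes values in the orbit, $\nabla_xT=\beta(x)\cdot T$ for a unique $\beta(x)\in\mathfrak{so}(d)$ orthogonal to the stabilizer algebra of $T$. The tensor $\beta$ depends smoothly on $T$ and linearly on $\nabla T$, so it is negligible. The fields
$$X_{A+x}=V_A+H_x+V_{\beta(x)},\qquad A+x\in\mathfrak g,$$
annihilate $T$ along $P$, so they identify each tangent space of $P$ with $\mathfrak g$. Give $P$ the resulting metric. Integration over the fibres shows that $\operatorname{vol}P/\operatorname{vol}N$ is a constant independent of $\nu$.

Comparing (3) with the brackets in (F4), we find on $P$ that
$$[X_\xi,X_\eta]=X_{[\xi,\eta]+f(\xi,\eta)},$$
where $f$ is a fixed polynomial in $\beta$, $\nabla\beta$ and $R-T$ with no constant term. Hence $f$ and its iterated derivatives along the fields $X_\xi$ tend to $0$ uniformly.

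Koszul's formula expresses the curvature of $P$ and its covariant derivative through these brackets and their derivatives. In the frame $X$, they therefore converge uniformly to their values for a bi-invariant metric:
$$R^P(\xi,\eta)\zeta\to-\tfrac14[[\xi,\eta],\zeta],\qquad\nabla R^P\to0,\qquad\operatorname{Ric}^P\to\tfrac14\langle\cdot,\cdot\rangle. \tag{4}$$

**Step 2: $|\pi_1(P)|$ is bounded.** By (4) and Myers' theorem, $\pi_1(P)$ is finite. So is $\pi_2(N)=H_2(N;\mathbb Z)$, since $b_2=0$. The exact sequence
$$\pi_2(N)\to\pi_1(K)\to\pi_1(P)\to1$$
shows that the fixed group $\pi_1(K)$ is finite and that $|\pi_1(P)|\le|\pi_1(K)|$.

**Step 3: counting geodesics.** Fix $p\in P$. For $v\in\mathfrak g=T_pP$, let $\operatorname{ind}v$ be the index of the geodesic $\exp_p(tv)$, $0\le t\le1$. Put $J(v)=|\det d_v\exp_p|$. By (4), there is an $r$ independent of $\nu$ such that $\operatorname{ind}v\ge2$ whenever $|v|>r$. To see this, apply Myers' second variation argument to each half of the geodesic.

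For a regular value $q$ of $\exp_p$, let $c_k(q)$ be the number of geodesics of index $k$ from $p$ to $q$. It is finite for $k=0,1$. The space of paths from $p$ to $q$ has $|\pi_1(P)|$ components, and a CW complex with $c_0$ vertices and $c_1$ edges has at least $c_0-c_1$ components. So (F5) gives
$$|\pi_1(P)|\ge c_0(q)-c_1(q).$$
Integrate over $q$. Sard's theorem, the area formula and Step 2 give
$$|\pi_1(K)|\operatorname{vol}P\ \ge\ \int_{\operatorname{ind}v=0}J\,dv-\int_{\operatorname{ind}v=1}J\,dv. \tag{5}$$

The curvature of $P$ is uniformly bounded. Hence $\operatorname{ind}v=0$ and $J\ge\frac12$ on a fixed ball about $0$, and the first integral is bounded away from $0$.

We claim that the second integral tends to $0$. Fix $v$ with $|v|\le r$. By (4), the coefficients of the Jacobi equation along $\exp_p(tv)$, in a parallel frame, converge uniformly to those of
$$Y''-\tfrac14(\operatorname{ad}v)^2\,Y=0.$$
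Since $\operatorname{ad}v$ is skew, the nonzero eigenvalues of $(\operatorname{ad}v)^2$ have even multiplicity. So the limit equation has even index on $[0,1]$. There are two cases.

- If $t=1$ is conjugate to $t=0$ for the limit equation, then $J(v)\to0$.
- Otherwise the limit index form is nondegenerate, so $\operatorname{ind}v$ equals the even limit index for large $\nu$.

In both cases $J(v)\,\mathbf 1_{\{\operatorname{ind}v=1\}}\to0$. These functions are uniformly bounded and supported in $|v|\le r$, so the claim follows by dominated convergence.

By (5), $\operatorname{vol}P$ is bounded away from $0$, and hence so is $\operatorname{vol}N$. ∎

## 6. Proof of the Theorem

Suppose no $\varepsilon$ works. Then there are manifolds $M_\nu$ satisfying the hypotheses with $\varepsilon=1/\nu$, none of them diffeomorphic to a symmetric space of compact type. By Lemma 2, we may assume that they are NIC and form an almost symmetric sequence.

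All limit tensors have nonnegative sectional curvature, by (F4). So for large $\nu$ the sectional curvature is at least $-\lambda/(2n^2)$, and $\frac\lambda2g\le\operatorname{Ric}\le2\lambda g$. By Lemma 3, harmonic two-forms on $M_\nu$ are parallel.

By de Rham's theorem, $M_\nu$ is a product of at most $n$ compact, simply connected, irreducible factors. Let $N_\nu$ be a factor of least volume. Pass to a subsequence so that the $N_\nu$ have the same dimension and all fall under one of the following cases.

*Case $b_2(N_\nu)=0$.* The $N_\nu$ form an almost symmetric sequence. By Lemma 4, their volumes are bounded away from $0$ along a subsequence.

*Case $b_2(N_\nu)>0$.* A nonzero harmonic two-form on $N_\nu$ pulls back to a harmonic form on $M_\nu$, so it is parallel. By irreducibility, the square of the associated skew endomorphism is a negative multiple of the identity. Hence $N_\nu$ is Kähler, say of complex dimension $m$. Its Ricci form $\rho$ is positive, so the Chern number $c_1^m$ is a positive integer. Thus
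$$1\le\int_{N_\nu}\Big(\frac{\rho}{2\pi}\Big)^m\le m!\,\Big(\frac\lambda\pi\Big)^m\operatorname{vol}N_\nu.$$

In either case, $\operatorname{vol}M_\nu\ge\min(1,\operatorname{vol}N_\nu)^n$ is bounded away from $0$. By (F6), a subsequence converges smoothly to a compact Riemannian manifold diffeomorphic to its terms. The limit is simply connected and satisfies $\nabla R=0$ and $\operatorname{Ric}=\lambda g$ with $\lambda>0$. It is therefore a symmetric space of compact type, a contradiction. ∎
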